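\documentclass[11pt, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Gd}{G^{\mathrm{der}}}

\begin{document}

\title{\textbf{A Short Proof of Level-Raising\\ for Algebraic Modular Forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C.~Sorensen's level-raising theorem for
reductive groups which are compact at infinity. The level-raising
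condition makes an explicit oldform new modulo $\lambda$. Newforms are
the cycles of a finite graph, and cycles lift to characteristic zero.
One of the irreducible components of the lift gives the required
representation. The argument uses no congruence module, no integral
duality and no localization of Hecke algebras, and it proves the
theorem under slightly weaker hypotheses.
\end{abstract}

\section*{Introduction}

The subject of this paper begins with a theorem of Ribet \cite{Ri1}:

\begin{thm}
Let $f$ be a newform of weight two on $\Gamma_0(N)$ whose Galois
representation modulo $\lambda|\ell$ is irreducible, with $\ell\geq5$.
For each prime $q\nmid N\ell$ with $a_q(f)\equiv\pm(q+1)\pmod\lambda$,
some eigenform of weight two on $\Gamma_0(Nq)$, new at $q$, has almost
all of its Hecke eigenvalues congruent to those of $f$.
\end{thm}

Sorensen \cite{Sor} found an analogue for groups of arbitrary rank, and
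our purpose is to prove it more simply. Throughout, $F$ is a totally
real field with adeles $\A=F_\infty\times\A^\infty$, and $G$ is a
connected reductive $F$-group. As in \cite{Sor}, we assume that
$G_\infty\cap G(\A)^1$ is compact and that $\Gd$ is simply connected
and simple (that is, absolutely almost simple). We fix a finite place
$\lambda|\ell$ of $\bar\Q\subset\C$. \emph{All automorphic
representations and characters below are trivial on $G_\infty$.}

For a compact open subgroup $K\subset G(\A^\infty)$, let $Z_K$ be the
center of the integral Hecke algebra of level $K$. If $\pi$ is
automorphic and $\pi^K\neq0$, then $Z_K$ acts on $\pi^K$ by a character
$\eta_{\pi^K}$. Together these give a character $\eta_\pi$ of
$\varprojlim Z_K$, and $\tilde\pi\equiv\pi\pmod\lambda$ means that
$\eta_{\tilde\pi}$ and $\eta_\pi$ are congruent. The next definition is
Sorensen's.

\begin{df}
We call $\pi$ abelian modulo $\lambda$ if $\pi\equiv\chi\pmod\lambda$
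for an automorphic character $\chi$. When $\pi^K\neq0$, we call $\pi$
abelian modulo $\lambda$ relative to $K$ if
$\eta_{\pi^K}\equiv\eta_{\chi^K}\pmod\lambda$ on $Z_K$ for an
automorphic character $\chi$ trivial on $K$.
\end{df}

If $K_w\subset G_w=G(F_w)$ is hyperspecial and $\pi_w$ is unramified,
that is $\pi_w^{K_w}\neq0$, then $\pi_w\equiv\one\pmod\lambda$ means
that the integral spherical Hecke operators have congruent eigenvalues
on $\pi_w$ and on the trivial representation.

\begin{thm}[{\cite[Theorem 2]{Sor}}]\label{rough}
Let $w$ be a finite place of $F$, let $K_w\neq K_w'$ be maximal compact
subgroups of $G_w$ with $K_w$ hyperspecial, and put $J_w=K_w\cap K_w'$.
Assume $\ell\nmid[K_w':J_w]$. Let $\pi$ be an automorphic
representation, non-abelian modulo $\lambda$, with $\pi_w$ unramified
and $\pi_w\equiv\one\pmod\lambda$. Then some automorphic representation
$\tilde\pi$ satisfies
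\begin{itemize}
\item $\tilde\pi_w^{J_w}\neq\tilde\pi_w^{K_w}+\tilde\pi_w^{K_w'}$,
\item $\tilde\pi\equiv\pi\pmod\lambda$.
\end{itemize}
\end{thm}

The precise form of this result is \cite[Theorem 5]{Sor}. It preserves
the level away from $w$, and it assumes a congruence for only one Hecke
operator at $w$. We prove it, with slightly weaker hypotheses, as
Theorem~\ref{main} in section 4.2.

Sorensen follows Taylor \cite{Tay}. He introduces integral pairings on
the spaces of forms, bounds their failure to be perfect, and builds a
congruence module from the degeneracy map $\delta$ and its adjoint
$\delta^\vee$. The structure of the Hecke algebras modulo $\ell$ then
leads back to an automorphic representation. Flicker \cite{Fli} keeps
this proof, relaxes the condition on $[K_w':J_w]$, and allows
nontrivial weights, which we do not consider. For places of rank one
see also Clozel \cite{Clo}, Bella\"iche \cite{Bel}, and Bella\"iche and
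Graftieaux \cite{BG}. The shortest arrangement of this method known to
us localizes at a maximal ideal of a Hecke algebra. If no newform
survives, an Ihara lemma and a perfect pairing force
$\delta^\vee\delta$ to be invertible, contrary to the level-raising
condition. For this circle of ideas see \cite{DT} and \cite{AT}.

We construct the newform instead. Let $t$ and $t'$ be the traces from
level $J_w$ to the levels $K_w$ and $K_w'$, and let $a$ and $b$ be the
two indices. If $f\in\pi$ is fixed by $K_w$, then $tt'f=\theta f$ for a
scalar $\theta$, and
$$
g=bf-t'f\qquad\text{satisfies}\qquad t'g=0,\quad tg=(ab-\theta)f.
$$
The level-raising condition is $\theta\equiv ab$, so both traces of $g$
vanish modulo $\lambda$. A form with vanishing traces is a cycle on a
finite graph. It is therefore a combination of circuits, and circuits
are defined over $\Z$. Thus $g$ is congruent to a newform in
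characteristic zero. Strong approximation ensures that the form we lift
is nonzero. No pairing of lattices, adjoint map, localization or field
of definition enters the argument.

Each ingredient has a history. The form $g$ is the image under $\delta$
of the vector used in \cite[Lemma 7]{Sor}, following Ribet and Taylor.
Newforms were characterized by their traces by Serre
\cite[\S3.1]{Ser}, and Deo and Medvedovsky \cite{DM} use this as a
definition in positive characteristic. Cycles on graphs of quaternionic
double cosets are central to \cite{Ri2}. Our Lemma~\ref{cycles} is
textbook graph theory, and it is dual to the combinatorial Ihara lemma
of \cite[p.~274]{Tay} and \cite[Lemma 5]{Sor}. Lemma~\ref{eigen} is the
easy, diagonalizable case of \cite[Lemme 6.11]{DS}, and
Lemma~\ref{invariance} is the usual strong approximation argument
\cite[Lemma 2]{DT}, \cite[Lemma 12]{Sor}. Our contribution is to apply
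the lifting of cycles directly to $g$, which makes the rest of the
apparatus unnecessary. All the lemmas are proved below. Beyond the
basic formalism of section 2, we quote only two classical theorems on
$\Gd$, stated in section 4.1.

\section{Two Abstract Lifting Lemmas}

Extend $\lambda$ to a valuation of $\C$. Let $\OO\subset\C$ be its
valuation ring, $\m$ the maximal ideal, and $\F=\OO/\m$. A bar over an
element or a function denotes reduction modulo $\m$. The algebraic
integers lie in $\OO$, and for them congruence modulo $\m$ is
congruence modulo $\lambda$.

\subsection{Lifting Cycles}

Consider a finite bipartite graph, possibly with multiple edges. A
function on its edges, with values in a ring, is a \emph{cycle} if at
every vertex the values on the adjacent edges add up to zero.

\begin{lem}\label{cycles}
For any ideal $I\subset\OO$, every cycle with values in $\OO/I$ lifts
to a cycle with values in $\OO$.
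\end{lem}

\begin{proof}
We use induction on the size of the support of the cycle $c$, and may
assume $c\neq0$. No vertex meets exactly one edge of the support, so
the support is not a forest. Hence it contains a circuit
$x_1,\dots,x_r$, and $r$ is even because the graph is bipartite. Put
$z(x_i)=(-1)^{i-1}$, and $z=0$ on all other edges. This is a cycle over
$\Z$, so $c(x_1)z$ lifts. The cycle $c-c(x_1)z$ has smaller support
than $c$, so it lifts too.
\end{proof}

\subsection{Lifting Eigenvalues}

Let $X$ be a finite set, and let a commutative ring $Z$ act on $\Z^X$.
It then acts on $R^X$ for every commutative ring $R$. Eigenvectors are
nonzero by convention.

\begin{lem}\label{eigen}
Suppose $h\in\OO^X$ is a sum of eigenvectors $h_1,\dots,h_s\in\C^X$
with characters $\eta_1,\dots,\eta_s$. If $\bar h$ is an eigenvector
with character $\psi:Z\to\F$, then $\psi=\bar\eta_i$ for some $i$.
\end{lem}

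\begin{proof}
The values of $\eta_i$ are eigenvalues of integer matrices, so they lie
in $\OO$. Suppose that for each $i$ there is $\phi_i\in Z$ with
$\psi(\phi_i)\neq\bar\eta_i(\phi_i)$. The operator
$\prod_i(\phi_i-\eta_i(\phi_i))$ kills $h$, but it multiplies $\bar h$
by a nonzero scalar. This is a contradiction.
\end{proof}

\section{Hecke Algebras and Algebraic Modular Forms}

This section fixes notation for standard material; see \cite{Gro}.

\subsection{Forms and Hecke Operators}

The subgroup $G(F)\subset G(\A^\infty)$ is discrete and cocompact. For
a compact open subgroup $U\subset G(\A^\infty)$, the set and the
numbers
$$
X_U=G(F)\backslash G(\A^\infty)/U,\qquad
n_U(x)=|G(F)\cap xUx^{-1}|\quad(x\in X_U)
$$
are therefore finite. Let $\cA_{U,R}$ be the module of functions
$X_U\to R$.

Fix a Haar measure $\mu$. The Hecke algebra $\cH_{U,\Z}$ is the
convolution ring of compactly supported $U$-biinvariant functions with
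values in $\mu(U)^{-1}\Z$. Its identity is $e_U=\mu(U)^{-1}1_U$ and its
center is $Z_U$. The basis element supported on $UyU=\bigsqcup y_iU$
sends a form $f$ to $x\mapsto\sum_if(xy_i)$. This defines an action on
$\cA_{U,R}$ for every $R$, compatible with change of coefficients.

\subsection{Automorphic Representations}

Under right translation, $\cA=\bigcup_U\cA_{U,\C}$ is admissible, and
it is unitary for the Petersson product. So it is a direct sum of
irreducible representations, and $e_U$ acts as the orthogonal
projection onto the $U$-invariants. The irreducible subrepresentations
of $\cA$ are the finite parts of the automorphic representations
$\pi=\otimes\pi_v$ with $\pi_\infty=\one$, and we regard each such
$\pi$ as a subspace of $\cA$. If $\pi^U\neq0$, then $Z_U$ acts on it by
a character $\eta_{\pi^U}$, by Schur's lemma.

Let $J\subset K$ be compact open. For $\phi\in\cH_{J,\Z}$ we have
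$(\phi\star e_K)(x)=\mu(K)^{-1}\int_{xK}\phi\in\mu(K)^{-1}\Z$. Hence
$\phi\mapsto e_K\star\phi=\phi\star e_K$ maps $Z_J$ to $Z_K$. These are
the transition maps in $\varprojlim Z_K$. If $\pi^K\neq0$, the
inclusion $\pi^K\subset\pi^J$ gives
\begin{equation}\label{compat}
\eta_{\pi^J}(\phi)=\eta_{\pi^K}(e_K\star\phi)\qquad(\phi\in Z_J).
\end{equation}

\section{Level Structure and Newforms}

\subsection{The Two Traces}

From now on $K=\prod_{v<\infty}K_v=K_wK^w$ is a compact open subgroup
with $K_w$ hyperspecial, and $K_w'\neq K_w$ is a maximal compact
subgroup of $G_w$. Put $J_w=K_w\cap K_w'$ and
$$
K'=K_w'K^w,\qquad J=J_wK^w,\qquad a=[K:J],\qquad b=[K':J].
$$
In \cite{Sor} the group $J_w$ is parahoric, but we will not need this.
The elements $t=ae_K$ and $t'=be_{K'}$ of $\cH_{J,\Z}$ act by
$$
(th)(x)=\sum_{k\in K/J}h(xk),\qquad(t'h)(x)=\sum_{k\in K'/J}h(xk).
$$
Over any ring $R$, the operator $t$ maps $\cA_{J,R}$ into $\cA_{K,R}$
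and is multiplication by $a$ on $\cA_{K,R}$. The same holds for $t'$,
$K'$ and $b$.

\begin{df}
A form $h\in\cA_{J,R}$ is new if $th=t'h=0$.
\end{df}

The level-raising condition concerns the operator
$$
e_{K,K'}=ab\,(e_K\star e_{K'}\star e_K)=t\star t'\star e_K\in\cH_{K,\Z}.
$$
It comes from the spherical Hecke algebra at $w$, which is commutative,
so it lies in $Z_K$. It acts on $\cA_{K,R}$ as $tt'$, and its
eigenvalue on the constant functions is $\eta_\one(e_{K,K'})=ab$.

\subsection{The Main Lemma}

\begin{lem}\label{lift}
Assume that $\ell\nmid n_K(x)n_{K'}(x)$ for all $x\in G(\A^\infty)$.
Then for any ideal $I\subset\OO$, every new form in $\cA_{J,\OO/I}$
lifts to a new form in $\cA_{J,\OO}$.
\end{lem}

\begin{proof}
Form the bipartite graph with vertices $X_K\sqcup X_{K'}$ and edges
$X_J$, each edge joining its two images. For $y\in G(\A^\infty)$, the
group $G(F)\cap yKy^{-1}$ acts on $yK/J$. Its orbits correspond to the
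edges $x$ at the vertex $y\in X_K$, and the orbit corresponding to $x$
has $n_K(y)/n_J(x)$ elements. Therefore
$$
(th)(y)=n_K(y)\sum_{x\in X_J,\ x\mapsto y}\frac{h(x)}{n_J(x)},
$$
and likewise for $t'$. The numbers $n_K$, $n_{K'}$ and their divisors
$n_J$ are units in $\OO$. So, over $\OO$ as well as over $\OO/I$, a
form $h$ is new if and only if $h/n_J$ is a cycle. Now apply
Lemma~\ref{cycles}.
\end{proof}

\section{End of the Proof}

\subsection{Invariance Modulo $\lambda$}

Since $G_w$ has a hyperspecial subgroup, $\Gd$ is quasi-split, hence
isotropic, over $F_w$. For a simply connected, absolutely almost simple
$F$-group $\Gd$ which is isotropic over $F_w$, we have two classical
theorems:

\begin{itemize}
\item (Tits) Every proper open subgroup of $\Gd(F_w)$ is compact. This
is proved in \cite{Pra} for the subgroup $\Gd(F_w)^+$ generated by
unipotent elements, which is all of $\Gd(F_w)$ by
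\cite[Theorem 7.6]{PR}.
\item (Strong approximation) The subgroup $\Gd(F)\Gd(F_w)$ is dense in
$\Gd(\A^\infty)$; see \cite[Theorem 7.12]{PR}.
\end{itemize}

The first serves only to show that $\langle K_w,K_w'\rangle$ contains
$\Gd(F_w)$. In the parahoric setting of \cite{Sor} one may use instead,
as is done there, the fact from Bruhat--Tits theory that the
stabilizers of two adjacent vertices generate $\Gd(F_w)$.

\begin{lem}\label{invariance}
Let $\pi$ be non-abelian modulo $\lambda$ relative to $K$, and let
$f\in\pi^K$ be $\OO$-valued with $\bar f\neq0$. Then $\bar f$ is not
$K'$-invariant.
\end{lem}

\begin{proof}
Otherwise $\bar f$ is right invariant under the open subgroup
$H=\langle K_w,K_w'\rangle$ of $G_w$, which is noncompact because $K_w$
is maximal compact. As $G_w/\Gd(F_w)$ is abelian, we have
$H=K_wK_w'\,(H\cap\Gd(F_w))$. So $H\cap\Gd(F_w)$ is noncompact, and by
Tits' theorem it equals $\Gd(F_w)$. This subgroup is normal in
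$G(\A^\infty)$, so $\bar f$ is left invariant under $\Gd(F)\Gd(F_w)$.
Being locally constant, it is left invariant under $\Gd(\A^\infty)$ by
strong approximation. Thus $\bar f$ is a function on the finite abelian
group
$$
Y=G(\A^\infty)/G(F)\Gd(\A^\infty)K.
$$
Lift it to any function $h:Y\to\OO$, and expand $h$ in the complex
characters of $Y$. These are automorphic characters trivial on $K$, and
they are eigenvectors for $Z_K$. By Lemma~\ref{eigen}, one of them
satisfies $\eta_{\chi^K}\equiv\eta_{\pi^K}\pmod\lambda$, contrary to
the assumption on $\pi$.
\end{proof}

\subsection{Proof of the Main Theorem}

We write $|K_v|$ for the order of the profinite group $K_v$, a
supernatural number.

\begin{thm}\label{main}
Let $K$, $K'$ and $J$ be as in section 3.1, and assume:
\begin{itemize}
\item[(i)] $\ell\nmid|K_v|$ for some finite place $v\neq w$, or there
is an $F$-embedding $G\hookrightarrow\GL(n)$ with $\ell>[F:\Q]n+1$;
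\item[(ii)] $\ell\nmid[K':J]$, or $\ell\mid[K:J]$.
\end{itemize}
Let $\pi$ be an automorphic representation with $\pi_\infty=\one$ and
$\pi^K\neq0$, non-abelian modulo $\lambda$ relative to $K$, such that
$$
\eta_{\pi^K}(e_{K,K'})\equiv\eta_\one(e_{K,K'})\pmod\lambda.
$$
Then some automorphic representation $\tilde\pi$ with
$\tilde\pi_\infty=\one$ and $\tilde\pi^{K^w}\neq0$ satisfies
\begin{itemize}
\item $\tilde\pi_w^{J_w}\neq\tilde\pi_w^{K_w}+\tilde\pi_w^{K_w'}$,
\item $\eta_{\tilde\pi^J}(\phi)\equiv\eta_{\pi^K}(e_K\star\phi)
\pmod\lambda$ for all $\phi\in Z_J$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 5]{Sor}, where it is assumed that
$\ell\nmid|K_v|$ at two places and that $\ell\nmid[K':J]$.

\begin{proof}
First, (i) allows us to use Lemma~\ref{lift}. Indeed, for $U=K$ or $K'$
the finite group $G(F)\cap xUx^{-1}$ embeds in $K_v$ for every
$v\neq w$. In the second case of (i) it embeds in $\GL(d,\Q)$ with
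$d=[F:\Q]n<\ell-1$, and this group has no element of order $\ell$,
because the $\ell$-th cyclotomic polynomial is irreducible.

Take a nonzero $f\in\pi^K$ and divide it by one of its values of least
valuation. Then $f$ is $\OO$-valued and $\bar f\neq0$. Put
$\theta=\eta_{\pi^K}(e_{K,K'})$ and
$$
g=bf-t'f\in\pi^J\cap\cA_{J,\OO}.
$$
Since $t't'f=bt'f$, $tf=af$ and $tt'f=\theta f$, we have
\begin{equation}\label{traces}
t'g=0,\qquad tg=(ab-\theta)f.
\end{equation}
By hypothesis $\theta\equiv ab$, so $\bar g$ is new. If $\bar g=0$,
then $b\bar f=t'\bar f$ is $K'$-invariant, and Lemma~\ref{invariance}
forces $\ell\mid b$. (Under the hypotheses of \cite{Sor} this case does
not arise.) Then $t'\bar f=0$, and $t\bar f=a\bar f=0$ by (ii), so we
replace $g$ by $f$. In either case we have an $\OO$-valued $g\in\pi^J$
whose reduction is nonzero and new. This reduction is an eigenvector
for $Z_J$ with character $\bar\eta_{\pi^J}$.

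By Lemma~\ref{lift} there is a new form $h\in\cA_{J,\OO}$ with
$\bar h=\bar g$. Decompose $\cA$ into irreducible summands, and let
$h_1,\dots,h_s$ be the nonzero components of $h$. The projections
commute with $G(\A^\infty)$, so each $h_i$ is $J$-invariant and new,
and it is an eigenvector for $Z_J$. By Lemma~\ref{eigen}, some $h_i$
lies in a summand $\tilde\pi$ with
$$
\eta_{\tilde\pi^J}\equiv\eta_{\pi^J}\pmod\lambda.
$$
In view of (\ref{compat}), this is the required congruence. Finally
$e_Kh_i=e_{K'}h_i=0$, so the nonzero vector $h_i\in\tilde\pi^J$ is
orthogonal to $\tilde\pi^K+\tilde\pi^{K'}$. Hence
$\tilde\pi^J\neq\tilde\pi^K+\tilde\pi^{K'}$. The remaining assertions
follow, because
$\tilde\pi^U=\tilde\pi_w^{U_w}\otimes(\bigotimes_{v\neq w}\tilde\pi_v)^{K^w}$
for $U=J,K,K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Choose $K^w=\prod_{v\neq w}K_v$ so small that $\pi^K\neq0$ and that
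some $K_v$ with $v\neq w$ is a pro-$p$ group, $p\neq\ell$. Then (i) and
(ii) hold. If two representations have nonzero $U$-invariants, their
characters of the inverse limit factor through $Z_U$, so a congruence
on $Z_U$ makes them congruent modulo $\lambda$. Taking $U=K$, we see
that $\pi$ is non-abelian relative to $K$. The condition
$\pi_w\equiv\one$ gives the congruence for the spherical operator
$e_{K,K'}$. Theorem~\ref{main} now provides $\tilde\pi$, and taking
$U=J$ we get $\tilde\pi\equiv\pi\pmod\lambda$.
\end{proof}

\section{Applications}

\subsection{Higher Congruences}

The same form $g$ recovers the bound on the depth of the congruence
which \cite[Lemma 7]{Sor} derives from the congruence module.

\begin{prop}
Assume (i). Let $\pi$, with $\pi^K\neq0$, be non-abelian modulo
$\lambda$ relative to $K$, and put $\theta=\eta_{\pi^K}(e_{K,K'})$. If
$T\in\OO\otimes Z_J$ kills all new forms in $\cA_{J,\C}$, then
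$b\,\eta_{\pi^J}(T)\in(ab-\theta)\OO$.
\end{prop}

\begin{proof}
Take $f$ and $g=bf-t'f$ as above, and let $I=(ab-\theta)\OO$. By
(\ref{traces}) and Lemma~\ref{lift}, there is a new form $h$ congruent
to $g$ modulo $I$. Hence $\eta_{\pi^J}(T)g=T(g-h)$ has values in $I$.
By Lemma~\ref{invariance}, the function $g/b=f-e_{K'}f$ takes a value
outside $\m$. The corresponding value of $g$ divides $b$ in $\OO$.
\end{proof}

\subsection{$\U(3)$ and $\GSp(4)$}

In the two examples of higher rank in \cite{Sor}, the index $b$ divides
$a$, so (ii) holds for every $\ell$. For $\U(3)$ at a split prime $q$,
with $J_q$ a maximal proper parahoric, $a=b=1+q+q^2$. For $\GSp(4)$,
with $K_q'$ the paramodular group and $J_q$ the Klingen parahoric,
$a=(1+q)(1+q^2)$ and $b=1+q$. The last index is given as $q$ in the
proof of \cite[Theorem 7]{Sor}; the second alternative in (ii) covers
the primes $\ell\mid1+q$ affected by this. For $q\neq\ell$, Flicker
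\cite[Theorems 0.5 and 0.6]{Fli} already states both applications
without a condition on the index. His general hypothesis includes
$\ell\nmid b/\gcd(a,b)$, which implies (ii).

\end{document}
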